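\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def \PP {\mathbb{P}}
\def \QQ {\mathbb{Q}}
\def \RR {\mathbb{R}}
\def \Chi {{\cal X}}
\def \Xss {X^{\rm ss}}
\def\pre{\noindent{\bf Proof : }}
\def\carre{\hfill $\square$\vspace{0.3cm}}
\def\rem{\vspace{0.2cm}\noindent{\bf Remark : }}
\def\defi{\vspace{0.2cm}\noindent{\bf Definition }}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\begin{document}
\begin{center}
\large {\bf A short construction\\ of the GIT-fan}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
{\bf Introduction}

Fix an algebraically closed field $k$ of any characteristic, and an action
of a reductive group $G$ on an irreducible normal projective variety $X$
over $k$. An ample $G$-linearized line bundle $L$ on $X$ determines a
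graded algebra and a quotient:
$$
R(L)=\bigoplus_{n\geq 0}\Gamma(X,L^{\otimes n})^G,
\qquad Y(L)={\rm Proj}\,R(L).
$$
A point of $X$ is {\it semistable} for $L$ when some homogeneous element of
$R(L)$ of positive degree is non zero at this point. These points form an
open set $\Xss(L)$. Sending a point to the ideal spanned by the invariant
sections which vanish there, one gets the quotient morphism
$\pi_L:\Xss(L)\to Y(L)$.

The way in which $\Xss(L)$ depends on $L$ was investigated by M.~Brion and
C.~Procesi for tori (see \cite{BP}), and then by M.~Thaddeus (see
\cite{Th}) and by I.~Dolgachev and Y.~Hu (see \cite{DH}). The parameter
space is the {\it $G$-ample cone} $C^G(X)$, whose definition is recalled
below. Each of its points $l$, rational or not, has a non empty semistable
set $\Xss(l)$, and the fibers of the map $l\mapsto\Xss(l)$ are called the
{\it GIT-classes}. For $l_0\in C^G(X)$, put
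$$
C(l_0)=\{l\in C^G(X)\;:\;\Xss(l_0)\subset\Xss(l)\}.
$$
This note gives a short proof of the main result of N.~Ressayre's paper
\cite{Re1}:

\vspace{0.2cm}\noindent
{\bf Theorem} {\it
\begin{enumerate}
\item Each set $C(l_0)$ is a convex rational polyhedral cone, closed in
$C^G(X)$.
\item These cones are finite in number and make up a fan with support
$C^G(X)$.
\item The GIT-class of $l_0$ is the relative interior of $C(l_0)$.
\end{enumerate}}

The proof in \cite{Re1} relies on the theorems of Kempf and Ness about
adapted one-parameter subgroups, on Hesselink's stratification, and on the
finiteness theorem of \cite{DH} for such stratifications. It then matches
the faces of certain cones with orbits in orbit closures. We know of no
other proof in this generality, but simpler ones exist for parts of the
statement. For the finiteness of the number of semistable sets, see
A.~Bia{\l}ynicki-Birula \cite{Bi} and A.~Schmitt \cite{Sc}.
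F.~Berchtold and J.~Hausen built the fan directly for a torus acting on an
affine variety, again by matching faces with orbits (see \cite{BH}).
I.~Arzhantsev and J.~Hausen carried this over to connected reductive groups
and to projective varieties with finitely generated Cox ring (see
\cite{AH2}). That method starts from a finitely generated multigraded
algebra. For general $X$, it can be applied to a cone spanned by finitely
many ample bundles, but it gives no finiteness near the boundary of the
ample cone.

From invariant theory, we take only the existence of the projective
quotient and the Hilbert--Mumford criterion. No theory of instability, no
earlier finiteness theorem and no study of orbits is needed. There are two
steps.

First, {\it one} projective embedding of $X$ provides finitely many
one-parameter subgroups which test semistability for {\it all} classes $l$.
This yields finiteness, rationality and polyhedrality at the same time.
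Second, the faces of $C(l_0)$ are identified by looking at invariant
sections. The main point is that if a product of two of them is non zero
at a point, then both factors are non zero on the whole fiber of the
quotient map through this point.

Several ingredients come from earlier work. The piecewise linearity of the
numerical function of a given bundle goes back to \cite[Chapter 2]{GIT}.
P.~Gallardo and J.~Martinez-Garcia used it to get a finite test set,
independent of the polarization, for pairs made of a hypersurface and a
hyperplane (see \cite{GM}); our Lemma~\ref{LemTest} does this for any $X$.
Lemma~\ref{LemLim} is Lemma~3 of \cite{Re1}, proved as in \cite{Re2}.
Lemma~\ref{LemSurj} is the surjectivity argument found in the proof of
Lemma~5 of \cite{Re1}, and also in \cite{BH}. Both are reproved here in a
few lines. Finally, products of invariants are related to GIT-cones in
\cite{AH1}, for multigraded algebras, where the fan is already available.

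Section~1 sets up the notation and states the two classical theorems.
Sections~2 and~3 carry out the two steps, and the result is assembled in
Theorem~\ref{thFan}.

\section{Classical tools}

\subsection{The numbers $\mu$}

Let $L$ be a $G$-linearized line bundle on $X$, ample or not. For $x\in X$
and a one-parameter subgroup $\lambda$ of $G$, put
$x_\lambda=\lim_{t\to 0}\lambda(t)\cdot x$. The integer $\mu^L(x,\lambda)$
is defined by the rule that $\lambda(t)$ acts on the fiber of $L$ at
$x_\lambda$ as multiplication by $t^{-\mu^L(x,\lambda)}$. Thus, if
$X\subset\PP(V)$, $L={\cal O}(1)$ and $x=[v]$, it is the smallest weight of
$\lambda$ occurring in $v$. This is the sign used in \cite{Re1}, opposite
to that of \cite{GIT}.

The number $\mu^L(x,\lambda)=\mu^L(x_\lambda,\lambda)$ is additive in $L$.
We will use three elementary facts.
\begin{itemize}
\item[(a)] For $g\in G$, we have
$\mu^L(g\cdot x,g\lambda g^{-1})=\mu^L(x,\lambda)$.
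\item[(b)] If a torus $T\subset G$ fixes $z$, then $\mu^L(z,\lambda)$ is
additive in the one-parameter subgroup $\lambda$ of $T$. Indeed, $T$ acts
on $L_z$ by a character.
\item[(c)] The weight of $k^*$ on the fibers of a linearized line bundle is
locally constant on the fixed locus. So $\mu^L(\cdot,\lambda)$ is constant
on every connected set of fixed points of $\lambda$.
\end{itemize}

\subsection{Two theorems of Mumford}

For the following statements, see \cite[Chapter 1, \S4 and Theorem
2.1]{GIT}. In positive characteristic, see also the appendices of
\cite{GIT}, or \cite[Chapters 3 and 4]{New}.

\begin{theo}
\label{thMum}
Let $L$ be an ample $G$-linearized line bundle on $X$.
\begin{enumerate}
\item The scheme $Y(L)$ is projective over $k$, the morphism $\pi_L$ is
surjective, and every $G$-invariant morphism from $\Xss(L)$ to a variety
factors through $\pi_L$.
\item A point $x$ lies in $\Xss(L)$ if and only if $\mu^L(x,\lambda)\leq 0$
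for every one-parameter subgroup $\lambda$ of $G$.
\end{enumerate}
\end{theo}

\subsection{Real classes}

We keep the setting of \cite{Th} and \cite{Re1}. The group ${\rm NS}^G(X)$
is the group of $G$-linearized line bundles modulo $G$-algebraic
equivalence: one identifies the members of any $G$-linearized family
parametrized by a connected variety. The real vector space
$N={\rm NS}^G(X)\otimes\RR$ has finite dimension (see \cite[\S2]{Th}), and
its rational points are those of ${\rm NS}^G(X)\otimes\QQ$. Positive linear
combinations of ample classes form an open convex cone $N^+\subset N$.
Every rational point of $N^+$ has a positive multiple which is the class of
an ample $G$-linearized line bundle. We assume that $N^+$ is not empty;
otherwise there would be nothing to prove.

By (c), the weight of $\lambda$ on the fiber at $x_\lambda$ does not change
in a connected family of bundles. Hence $L\mapsto\mu^L(x,\lambda)$ induces
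a rational linear form $\mu^\bullet(x,\lambda)$ on $N$. For $l\in N^+$, put
$$
\Xss(l)=\{x\in X\;:\;\mu^l(x,\lambda)\leq 0\mbox{ for all }\lambda\}.
$$
This set is $G$-stable by (a). By Theorem~\ref{thMum}(ii), it equals
$\Xss(L)$ when $l$ is the class of an ample bundle $L$. The $G$-ample cone
is
$$
C^G(X)=\{l\in N^+\;:\;\Xss(l)\neq\emptyset\}.
$$

\subsection{Cones and fans}
\label{SecCones}

\defi
As in \cite{Re1}, cones are taken relative to $N^+$. A {\it rational
polyhedral cone} is a set
$$
C=\{l\in N^+\;:\;f(l)\leq 0\mbox{ for all }f\in\Psi\},
$$
where $\Psi$ is a finite set of rational linear forms. A {\it face} of $C$
is the zero set in $C$ of a linear form which is non negative on $C$. A
{\it fan} is a finite set of such cones which contains the faces of its
members, and in which two members intersect along a common face. Empty
faces and empty intersections are disregarded.

\vspace{0.2cm}
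A linear form which is non negative on a convex set $D$, and zero at a
point of its relative interior, is zero on $D$. Consequently:
\begin{itemize}
\item[$(*)$] a face of $C$ which meets the relative interior of a convex
set $D\subset C$ contains $D$.
\end{itemize}
For $l\in C$, consider
\begin{equation}
\label{face}
\{l'\in C\;:\;f(l')=0\mbox{ for all }f\in\Psi\mbox{ such that }f(l)=0\}.
\end{equation}
This is a face, cut out by minus the sum of the forms involved. It has $l$
in its relative interior, because $N^+$ is open and the other forms of
$\Psi$ are negative at $l$. By $(*)$, no other face has this property.

\section{Inequalities for the cones $C(l)$}

\subsection{A finite set of one-parameter subgroups}

Fix a maximal torus $T$ of $G$, and write $\Chi_*(T)$ for its lattice of
one-parameter subgroups.

\begin{lemm}
\label{LemTest}
There is a finite set $\Lambda\subset\Chi_*(T)$ with the following
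property. For all $x\in X$ and $\lambda\in\Chi_*(T)$, the form
$\mu^\bullet(x,\lambda)$ is a linear combination with non negative
coefficients of the forms $\mu^\bullet(x,\nu)$, $\nu\in\Lambda$.
\end{lemm}

\pre
Choose one equivariant embedding $X\subset\PP(V)$, and let
$V=\bigoplus V_\chi$ be the weight decomposition under $T$. For a set $S$
of weights of $V$ and for $\chi\in S$, put
$$
A(S,\chi)=\{\nu\in\Chi_*(T)\;:\;
\langle\nu,\chi\rangle\leq\langle\nu,\chi'\rangle
\mbox{ for all }\chi'\in S\}.
$$
There are finitely many such monoids. Each one is finitely generated by
Gordan's lemma. Let $\Lambda$ be a finite set containing generators for
each of them.

Write $x=[\sum_{\chi'\in S}v_{\chi'}]$ with
$0\neq v_{\chi'}\in V_{\chi'}$. For any $\nu\in\Chi_*(T)$, the limit
$x_\nu$ is obtained by keeping the terms for which
$\langle\nu,\chi'\rangle$ is minimal. Choose a vertex $\chi$ of the convex
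hull of $S$ at which $\langle\lambda,\cdot\rangle$ is minimal, so that
$\lambda\in A(S,\chi)$. Choose also $\tau\in\Chi_*(T)$ whose minimum on $S$
is reached only at $\chi$. Then $z=x_\tau=[v_\chi]$ is a point of $X$ fixed
by $T$.

Let $\nu\in A(S,\chi)$. The term $v_\chi$ survives in $x_\nu$, so
$(x_\nu)_\tau=z$. Thus $x_\nu$ and $z$ both lie in
$\overline{T\cdot x_\nu}$, which is a connected set of fixed points of
$\nu$. Applying (c) to every $G$-linearized line bundle, we get
$$
\mu^\bullet(x,\nu)=\mu^\bullet(x_\nu,\nu)=\mu^\bullet(z,\nu).
$$
By (b), the map $\nu\mapsto\mu^\bullet(x,\nu)$ is therefore additive on
$A(S,\chi)$. It remains to write $\lambda$ as a sum of elements of
$\Lambda\cap A(S,\chi)$.
\carre

\subsection{Finiteness and rationality}

For $l_0\in C^G(X)$, we introduce two sets of rational linear forms on $N$:
$$
\begin{array}{rcl}
\Phi&=&\{\mu^\bullet(x,\nu)\;:\;x\in X,\ \nu\in\Lambda\},\\[1mm]
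\Phi(l_0)&=&\{\mu^\bullet(x,\nu)\;:\;x\in\Xss(l_0),\ \nu\in\Lambda\}.
\end{array}
$$

\begin{prop}
\label{PropIneq}
\begin{enumerate}
\item The set $\Phi$ is finite.
\item For $l_0\in C^G(X)$, we have
$$
C(l_0)=\{l\in N^+\;:\;f(l)\leq 0\mbox{ for all }f\in\Phi(l_0)\}.
$$
\item For each $l\in N^+$, there is an ample $G$-linearized line bundle $L$
such that $\Xss(L)=\Xss(l)$, and such that every $f\in\Phi$ has the same
sign ($-$, $0$ or $+$) at $L$ as at $l$.
\end{enumerate}
\end{prop}

\pre
By (c), the form $\mu^\bullet(x,\nu)$ is determined by $\nu$ and by the
connected component of the fixed locus of $\nu$ which contains $x_\nu$.
This gives (i).

Every one-parameter subgroup of $G$ is conjugate to one of $T$. So (a) and
Lemma~\ref{LemTest} give, for all $l\in N^+$:
\begin{equation}
\label{test}
x\in\Xss(l)\iff\mu^l(g\cdot x,\nu)\leq 0
\mbox{ for all }g\in G\mbox{ and }\nu\in\Lambda.
\end{equation}
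Since $\Xss(l_0)$ is $G$-stable and not empty, (ii) follows.

The points of $N^+$ at which all forms of $\Phi$ have the same sign as at
$l$ make up a non empty open subset of a rational subspace of $N$. This
subset is stable under positive scalars, so it contains the class of an
ample bundle $L$. By (\ref{test}), we have $\Xss(L)=\Xss(l)$.
\carre

\section{Geometry of the cones $C(l)$}

\subsection{Two lemmas on invariant sections}

In these lemmas, $L$ and $L_0$ are ample $G$-linearized line bundles.

\begin{lemm}
\label{LemLim}
If $x\in\Xss(L)$ and $\mu^L(x,\lambda)=0$, then $x_\lambda\in\Xss(L)$.
\end{lemm}

\pre
Take an invariant section $\sigma$ of a very ample power $L^{\otimes n}$,
with $\sigma(x)\neq 0$. Embed $X$ in $\PP(W)$, where
$W=\Gamma(X,L^{\otimes n})^*$, and write $x=[w]$. The smallest weight of
$\lambda$ in $w$ is zero. Hence $\lambda(t)\cdot w$ has a non zero limit
$w_0$, and $x_\lambda=[w_0]$. As $\sigma$ is an invariant linear form on
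$W$, we get $\sigma(w_0)=\sigma(w)\neq 0$.
\carre

\begin{lemm}
\label{LemSurj}
Suppose that $\emptyset\neq\Xss(L_0)\subset\Xss(L)$, and let $x\in\Xss(L)$.
Then there is a point $y\in\Xss(L_0)$ such that the same invariant sections
of positive powers of $L$ vanish at $x$ and at $y$.
\end{lemm}

\pre
By Theorem~\ref{thMum}(i), the restriction of $\pi_L$ to $\Xss(L_0)$
factors through the surjection onto the projective variety $Y(L_0)$. So its
image $Z$ is closed in $Y(L)$. Then $\pi_L^{-1}(Z)$ is closed in $\Xss(L)$.
It contains $\Xss(L_0)$, which is dense because $X$ is irreducible. Hence
it contains $x$; that is, $\pi_L(x)=\pi_L(y)$ for some $y\in\Xss(L_0)$. By
the definition of $\pi_L$, this is the assertion.
\carre

\subsection{The faces of $C(l_0)$}

\begin{prop}
\label{PropFace}
Let $l_0\in C^G(X)$ and $l\in C(l_0)$. Then $C(l)$ is the unique face of
$C(l_0)$ which has $l$ in its relative interior.
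\end{prop}

\pre
By definition, $C(l)\subset C(l_0)$. In view of (\ref{face}) and of
Proposition~\ref{PropIneq}(ii), we must show that for $l'\in C(l_0)$ the
following conditions are equivalent:
\begin{itemize}
\item[(A)] $\Xss(l)\subset\Xss(l')$;
\item[(B)] every $f\in\Phi(l_0)$ which vanishes at $l$ vanishes at $l'$.
\end{itemize}
Replace $l_0$, $l$ and $l'$ by the ample bundles $L_0$, $L$ and $L'$ given
by Proposition~\ref{PropIneq}(iii). This affects neither the hypotheses nor
the two conditions.

\vspace{0.2cm}
Assume (A). Let $f=\mu^\bullet(x,\nu)$, with $x\in\Xss(L_0)$, vanish at
$L$. Since $\Xss(L_0)\subset\Xss(L)$, Lemma~\ref{LemLim} shows that $x_\nu$
is semistable for $L$, and hence for $L'$. So the numbers
$\mu^{L'}(x_\nu,\nu)$ and $\mu^{L'}(x_\nu,-\nu)$ are both non positive.
They are equal to $f(L')$ and $-f(L')$, whence $f(L')=0$.

\vspace{0.2cm}
Assume (B), and put $L''=L^{\otimes m}\otimes(L')^{-1}$. For
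$f\in\Phi(l_0)$, the number $f(L'')=mf(L)-f(L')$ is zero if $f(L)=0$.
Otherwise $f(L)<0$, and this number is negative for large $m$. As
$\Phi(l_0)$ is finite, we can fix $m>0$ such that $L''$ is ample and its
class lies in $C(l_0)$.

Let $x\in\Xss(L)$, and take $y\in\Xss(L_0)$ as in Lemma~\ref{LemSurj}. Then
$y$ is semistable for both $L'$ and $L''$. So, for a suitable $n>0$, there
are invariant sections $\sigma'$ of $(L')^{\otimes n}$ and $\sigma''$ of
$(L'')^{\otimes n}$ which are non zero at $y$. Their product is an
invariant section of $L^{\otimes mn}$. It is non zero at $y$, hence also at
$x$. Therefore $\sigma'(x)\neq 0$, and $x\in\Xss(L')$.
\carre

\subsection{The fan}

\begin{theo}
\label{thFan}
For any action of a reductive group $G$ on an irreducible normal projective
variety $X$ over $k$, the following statements hold.
\begin{enumerate}
\item For $l_0\in C^G(X)$, the set $C(l_0)$ is a convex rational polyhedral
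cone, closed in $C^G(X)$.
\item These cones are finite in number and make up a fan with support
$C^G(X)$.
\item The GIT-class of $l_0$ is the relative interior of $C(l_0)$.
\end{enumerate}
\end{theo}

\pre
By Proposition~\ref{PropIneq}, each $C(l_0)$ is defined in $N^+$ by a
subset of the finite set $\Phi$. This proves (i) and the finiteness in
(ii). The cones cover $C^G(X)$ because $l\in C(l)$.

Let $F$ be a face of $C(l_0)$, and pick $l$ in its relative interior. Then
$F=C(l)$ by Proposition~\ref{PropFace}. Next, suppose that
$D=C(l_1)\cap C(l_2)$ is not empty, and pick $l$ in its relative interior.
By Proposition~\ref{PropFace}, $C(l)$ is a face of both $C(l_1)$ and
$C(l_2)$. So it is contained in $D$, and it contains $D$ by $(*)$. This
completes the proof of (ii).

Finally, $\Xss(l)=\Xss(l_0)$ holds exactly when $C(l)=C(l_0)$. By
Proposition~\ref{PropFace}, this happens exactly when $l$ is in the
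relative interior of $C(l_0)$.
\carre

\rem
Two results which \cite{Re1} takes from \cite{DH} come out of Section~2
alone. By Proposition~\ref{PropIneq} and (\ref{test}), the sets $\Xss(l)$
are open and finite in number. The non empty ones therefore share a point
$x$. Then $C^G(X)=\{l\in N^+:x\in\Xss(l)\}$, which by (\ref{test}) is
convex, and even rational polyhedral.

\end{document}
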